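\documentclass[12pt]{amsart}

\usepackage{amsfonts}
\usepackage{amsmath}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem*{rem*}{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Sk}{\mathbb S}
\newcommand{\Wk}{\mathbb W}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\title[Universality for ratios: a short proof]{A short proof of universality for ratios of random characteristic polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of the Breuer--Strahov universality theorem for ratios of characteristic polynomials in orthogonal polynomial ensembles. The two-point function is written as the Cauchy transform of a positive measure of bounded mass, so that its limit follows from vague convergence. The weight need not be locally bounded, and the argument extends to singular measures.
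\end{abstract}

\maketitle

\section{Introduction}

\subsection{Statement of the problem}
Let $\mu$ be a positive Borel measure on $\R$ with infinite support and finite moments. Its $n$-particle orthogonal polynomial ensemble is the probability measure on $\R^n$ proportional to
$$
\triangle(x_1,\ldots,x_n)^2\,d\mu(x_1)\cdots d\mu(x_n),
\qquad
\triangle(x_1,\ldots,x_n)=\prod_{i>j}(x_i-x_j).
$$
We write $\langle\,\cdot\,\rangle_\mu$ for the expectation, and $D_n(z)=\prod_{m=1}^n(z-x_m)$ for the characteristic polynomial. This note concerns the behavior of
\begin{equation}\label{averages}
\left\langle\prod_{j=1}^k\frac{D_n(\alpha_j)}{D_n(\beta_j)}\right\rangle_\mu
\end{equation}
as $n\to\infty$, when the arguments approach a point $x$ on the scale of the particle spacing. Breuer and Strahov \cite{BS} showed that the limit is universal if the reproducing kernel has the sine limit at $x$ and $\mu$ has a suitable density near $x$. Our purpose is to give a simpler proof of their theorem.

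\subsection{Background and related works}
Averages of characteristic polynomials arise in quantum chaos and in predictions for the Riemann zeta function \cite{AS,KS}. Determinantal formulas for \eqref{averages} can be found in \cite{BDS,BorStr,KG}, and an analogue for infinite determinantal processes in \cite{BL}. For analytic weights, universal limits were obtained by Riemann--Hilbert methods \cite{SF,Van}. For the reproducing kernel, Lubinsky \cite{Lub} proved universality without analyticity, and purely local criteria are now available \cite{ELS,ELW}. The paper \cite{ELS} also treats kernels involving second kind polynomials, assuming that the Stieltjes transform of $\mu$ has a boundary value at $x$.

The closest work is \cite{BS}, and we know of no other proof of its theorem in the same generality. There the formula of Baik, Deift and Strahov \cite{BDS} is quoted to reduce \eqref{averages} to the Cauchy transform of the reproducing kernel. That integral is cut into three regions, and the outer two are estimated using the Cauchy--Schwarz inequality and a local bound on the weight.

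We keep the reduction, with a short proof, and replace the estimates by an identity, \eqref{square} below, in which the kernel appears \emph{squared}. The ingredients have precedents. Our proof of the reduction is a version of the bordered determinant argument of Kieburg and Guhr \cite{KG}, which builds on Basor and Forrester \cite{BF}. Identity \eqref{square} is a kernel analogue of the classical remainder formula in Pad\'e approximation, in which the Cauchy transform of an orthogonal polynomial is expressed through that of its square (see \cite[Chapter 6]{ST}). The measures that appear in it are, up to normalization, those of Nevai's condition \cite{BLS}. Breuer and Duits \cite{BD} used the sine limit to show that these measures concentrate.

\subsection{The main result}
Let $p_0,p_1,\ldots$ be the orthonormal polynomials of $\mu$, and put
$$
K_n(a,b)=\sum_{l=0}^{n-1}p_l(a)p_l(b),
\qquad
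\Sk(a,b)=\frac{\sin\pi(a-b)}{\pi(a-b)}.
$$
Given $x\in\R$ and scales $\rho_n>0$, the rescaled kernel is
\begin{equation}\label{kappa}
\kappa_n(a,b)=\frac{K_n(x+a/\rho_n,\,x+b/\rho_n)}{K_n(x,x)}.
\end{equation}

\begin{thm}\label{MainTheorem}
Let $\mu$ be a probability measure on $\R$ with finite moments, and let $x\in\supp(\mu)$. Assume that:\\
$(i)$ $d\mu(t)=w(t)\,dt$ in a neighborhood of $x$;\\
$(ii)$ $w(x)>0$, and $\frac1r\int_{x-r}^{x+r}|w(t)-w(x)|\,dt\to0$ as $r\to0+$;\\
$(iii)$ with $\rho_n=w(x)K_n(x,x)$, we have $\kappa_n\to\Sk$ uniformly on compact subsets of $\C^2$.

Then for pairwise distinct $\alpha_1,\ldots,\alpha_k\in\R$ and $\beta_1,\ldots,\beta_k\in\C\setminus\R$,
\begin{equation}\label{limit}
\begin{split}
&\lim_{n\to\infty}\left\langle\prod_{j=1}^k\frac{D_n(x+\alpha_j/\rho_n)}{D_n(x+\beta_j/\rho_n)}\right\rangle_\mu\\
&\qquad=(-1)^{\frac{k(k+1)}2}\frac{\triangle(\beta,\alpha)}{\triangle(\beta)^2\triangle(\alpha)^2}
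\det\bigl(\Wk(\beta_i,\alpha_j)\bigr)_{i,j=1}^k,
\end{split}
\end{equation}
where
$$
\Wk(\beta,\alpha)=\frac1{\beta-\alpha}+\int_{-\infty}^{\infty}\frac{\Sk(s,\alpha)}{s-\beta}\,ds.
$$
\end{thm}

The same argument, combined with the kernel asymptotics of Eichinger, Luki\'c and Woracek \cite{ELW}, gives a statement with no density at all. Recall that a measurable $g:(0,\infty)\to(0,\infty)$ is regularly varying of index $1$ if $g(cr)/g(r)\to c$ as $r\to\infty$, for all $c>0$. An asymptotic inverse of $g$ is a function $h$ of the same kind with $g(h(r))\sim h(g(r))\sim r$.

\begin{cor}\label{Corollary}
Let $\mu$ be a probability measure with infinite support, finite moments and a determinate moment problem. Suppose that, for some $g$ regularly varying of index $1$,
\begin{equation}\label{tangent}
\lim_{r\to\infty}g(r)\,\mu\bigl((x-\tfrac1r,x)\bigr)
=\lim_{r\to\infty}g(r)\,\mu\bigl([x,x+\tfrac1r)\bigr)=1.
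\end{equation}
Then \eqref{limit} holds with $\rho_n=h(K_n(x,x))$, where $h$ is an asymptotic inverse of $g$.
\end{cor}

\noindent{\bf Remarks.}\\
(a) Theorem \ref{MainTheorem} is \cite[Theorem 1.2]{BS} without the hypothesis that $w$ is essentially bounded near $x$.\\
(b) The only outside facts of substance in its proof are Cauchy's determinant and the Paley--Wiener theorem. The results of \cite{ELW} are used only for the corollary.\\
(c) The case of singular measures was left open in \cite{BS}. The singular measures of Breuer \cite{Br} satisfy \eqref{tangent} at every $x\in(-2,2)$, as shown in \cite{ELW}, so Corollary \ref{Corollary} applies to them.
\smallskip

Section \ref{SectionAlgebra} contains two exact formulas, and Section \ref{SectionLimit} passes to the limit in them.

\section{Two formulas for ratios of characteristic polynomials}\label{SectionAlgebra}

For $\alpha\in\R$ and $\beta\in\C\setminus\R$, define the two-point function
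$$
W_{\mu,n}(\beta,\alpha)=\frac1{\beta-\alpha}+\int\frac{K_n(t,\alpha)}{t-\beta}\,d\mu(t).
$$

\begin{thm}\label{AlgebraicTheorem}
Let $\mu$ be a positive measure with infinite support and finite moments. For real $\alpha,\alpha_j$ and non-real $\beta,\beta_i$,
\begin{gather}
\det\Bigl(\frac1{\beta_i-\alpha_j}\Bigr)_{i,j=1}^k
\left\langle\prod_{j=1}^k\frac{D_n(\alpha_j)}{D_n(\beta_j)}\right\rangle_\mu
=\det\bigl(W_{\mu,n}(\beta_i,\alpha_j)\bigr)_{i,j=1}^k,\label{det}\\
K_n(\beta,\alpha)\,W_{\mu,n}(\beta,\alpha)
=\frac{K_n(\alpha,\alpha)}{\beta-\alpha}+\int\frac{K_n(t,\alpha)^2}{t-\beta}\,d\mu(t).\label{square}
\end{gather}
\end{thm}

\begin{proof}
Both formulas come from one observation: if $q$ is a polynomial of degree at most $n$, then $(q(t)-q(\beta))/(t-\beta)$ is a polynomial in $t$ of degree less than $n$.

Take $q=K_n(\cdot,\alpha)$. The reproducing property gives
$$
\int K_n(t,\alpha)\,\frac{K_n(t,\alpha)-K_n(\beta,\alpha)}{t-\beta}\,d\mu(t)
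=\frac{K_n(\alpha,\alpha)-K_n(\beta,\alpha)}{\alpha-\beta},
$$
which is \eqref{square} rearranged.

For \eqref{det}, let $l,m$ run from $1$ to $n$ and $i,j$ from $1$ to $k$, and put
$$
V=\det\bigl(p_{l-1}(x_m)\bigr),
\qquad
\Phi=\det\begin{pmatrix}
p_{l-1}(x_m)&p_{l-1}(\alpha_j)\\[2pt]
(\beta_i-x_m)^{-1}&(\beta_i-\alpha_j)^{-1}
\end{pmatrix}.
$$
By the observation with $q=D_n$, the functions
$$
\frac1{\beta_i-t}\qquad\text{and}\qquad\frac{D_n(t)}{D_n(\beta_i)(\beta_i-t)}
$$
differ by a linear combination of $p_0,\ldots,p_{n-1}$. Row operations therefore replace the first by the second in $\Phi$. The lower left block then vanishes, and so
\begin{equation}\label{Phi}
\Phi=V\,\det\Bigl(\frac1{\beta_i-\alpha_j}\Bigr)\prod_{j=1}^k\frac{D_n(\alpha_j)}{D_n(\beta_j)}.
\end{equation}
On the other hand, $\Phi$ is antisymmetric in $x_1,\ldots,x_n$, so the $n!$ terms in the expansion of $V$ contribute equally to $\int V\Phi\,d\mu^{\otimes n}$. In the term $\prod_m p_{m-1}(x_m)$, integrate each $x_m$ inside its own column of $\Phi$:
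\begin{align*}
\frac1{n!}\int V\Phi\,d\mu^{\otimes n}
&=\det\begin{pmatrix}
\delta_{lm}&p_{l-1}(\alpha_j)\\[2pt]
\int\frac{p_{m-1}(t)}{\beta_i-t}\,d\mu(t)&(\beta_i-\alpha_j)^{-1}
\end{pmatrix}\\
&=\det\bigl(W_{\mu,n}(\beta_i,\alpha_j)\bigr).
\end{align*}
The last step takes the Schur complement of the identity block. The case $k=0$ reads $\int V^2d\mu^{\otimes n}=n!$. Since $V$ is a constant multiple of $\triangle(x_1,\ldots,x_n)$, the ensemble is $V^2d\mu^{\otimes n}/n!$, and inserting \eqref{Phi} gives \eqref{det}.
\end{proof}

\section{Universality for the two-point function}\label{SectionLimit}

Given $x$ and $\rho_n>0$, define the rescaled measures
$$
\mu_n(A)=K_n(x,x)\,\mu(x+A/\rho_n).
$$
The orthonormal polynomials of $\mu_n$ are $p_l(x+s/\rho_n)/\sqrt{K_n(x,x)}$, so its $n$th reproducing kernel is the function $\kappa_n$ of \eqref{kappa}. Vague convergence will mean convergence against continuous functions of compact support.

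\begin{thm}\label{LimitTheorem}
Suppose that $\kappa_n\to\Sk$ uniformly on compact subsets of $\C^2$, and that $\mu_n$ converges vaguely to Lebesgue measure. Then
$$
W_{\mu_n,n}(\beta,\alpha)\to\Wk(\beta,\alpha)\qquad(\alpha\in\R,\ \beta\in\C\setminus\R),
$$
and \eqref{limit} holds.
\end{thm}

\begin{proof}
The positive measures $\kappa_n(s,\alpha)^2\,d\mu_n(s)$ converge vaguely to $\Sk(s,\alpha)^2\,ds$. Their total masses are $\kappa_n(\alpha,\alpha)$, which are bounded. Hence they also converge against every continuous function vanishing at infinity, such as $1/(s-\beta)$. By \eqref{square} for $\mu_n$,
$$
\kappa_n(\beta,\alpha)\,W_{\mu_n,n}(\beta,\alpha)\;\longrightarrow\;
\frac1{\beta-\alpha}+\int\frac{\Sk(s,\alpha)^2}{s-\beta}\,ds
=\Sk(\beta,\alpha)\,\Wk(\beta,\alpha).
$$
The equality is \eqref{square} for the sine kernel, and it has the same proof. Indeed, $f(s)=(\Sk(s,\alpha)-\Sk(\beta,\alpha))/(s-\beta)$ is entire of exponential type at most $\pi$ and square integrable on $\R$, so $\int\Sk(s,\alpha)f(s)\,ds=f(\alpha)$ by the Paley--Wiener theorem. Finally, $\kappa_n(\beta,\alpha)\to\Sk(\beta,\alpha)$, which is nonzero because $\beta-\alpha\notin\R$. Dividing gives the first claim.

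The map $t\mapsto\rho_n(t-x)$ carries the ensemble of $\mu$ to that of $\mu_n$, and the powers of $\rho_n$ cancel in the ratio. Thus the average in \eqref{limit} is the average \eqref{averages} for $\mu_n$. Now \eqref{limit} follows from \eqref{det}, since by Cauchy's formula its prefactor is the reciprocal of $\det\bigl((\beta_i-\alpha_j)^{-1}\bigr)$.
\end{proof}

Theorem \ref{MainTheorem} follows from Theorem \ref{LimitTheorem} and the next lemma.

\begin{lem}\label{VagueLemma}
Under the hypotheses of Theorem \ref{MainTheorem}, $\mu_n$ converges vaguely to Lebesgue measure.
\end{lem}

\begin{proof}
We first check that $\rho_n\to\infty$. Since $p_0=1$, for every integer $N\geq1$,
\begin{equation}\label{growth}
\sum_{a,b=1}^N\kappa_n(a,b)
=\frac1{K_n(x,x)}\sum_{l=0}^{n-1}\Bigl(\sum_{a=1}^Np_l(x+a/\rho_n)\Bigr)^2
\geq\frac{N^2}{K_n(x,x)}.
\end{equation}
The left side tends to $N$ by $(iii)$. Hence $\liminf K_n(x,x)\geq N$ for every $N$, and $\rho_n\to\infty$.

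Fix $M>0$. For large $n$, by $(i)$, $\mu_n$ has density $w(x+s/\rho_n)/w(x)$ on $[-M,M]$. This density tends to $1$ in $L^1[-M,M]$, which is $(ii)$ with $r=M/\rho_n$.
\end{proof}

This completes the proof of Theorem \ref{MainTheorem}.

\begin{rem*}
In \cite{BS}, the divergence of $K_n(x,x)$ is inferred from the absence of an atom at $x$. That inference needs a determinate moment problem, whereas \eqref{growth} does not.
\end{rem*}

\begin{proof}[Proof of Corollary \ref{Corollary}]
By \cite[Theorem 1.2]{ELW}, the hypotheses of the corollary imply that $\kappa_n\to\Sk$ uniformly on compact subsets of $\C^2$, with $\rho_n=h(K_n(x,x))$. Then \eqref{growth} gives $K_n(x,x)\to\infty$, so $\rho_n\to\infty$ and $g(\rho_n)\sim K_n(x,x)$. For $s>0$, \eqref{tangent} shows that both $\mu_n((-s,0))$ and $\mu_n([0,s))$ are asymptotic to $g(\rho_n)/g(\rho_n/s)$, which tends to $s$. Thus $\mu_n$ converges vaguely to Lebesgue measure, and Theorem \ref{LimitTheorem} applies.
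\end{proof}

\end{document}
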